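\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Ds}{D\hspace{-0.25cm}/\hspace{0.07cm}}
\newcommand{\ds}{\partial\hspace{-0.2cm}/\hspace{0.03cm}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hy}{\mathbb H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Blow-up and global existence for the heat flow\\ of Dirac-harmonic maps}
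\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the theorem of Eells-Sampson and Hamilton fails for the heat flow of Dirac-harmonic maps. For any closed hyperbolic manifold of dimension at least three, there are smooth data on the disk, with arbitrarily small boundary spinor, for which the flow blows up in finite time and the $L^4$ norm of the spinor is unbounded. If instead the target is a closed oriented surface of positive genus, then the flow from any compact spin surface with boundary is globally smooth for arbitrary data, and it solves the Dirichlet-chiral boundary value problem in every homotopy class. For a general closed target, we solve this boundary value problem for all boundary maps when the boundary spinor is smaller than a constant independent of the map.
\end{abstract}

\section{Introduction}

Dirac-harmonic maps were introduced by Chen-Jost-Li-Wang \cite{CJLW} as a version of the supersymmetric sigma model with commuting fields. On surfaces their interior regularity is settled. Wang-Xu \cite{WX} proved that, for any closed target, a weak solution $(\phi,\psi)\in H^1\times(W^{1,4/3}\cap L^4)$ is smooth, and that weak limits of approximate solutions in this class are solutions. Much less is known about existence. The action is not bounded from below, and it does not supply the $L^4$ bound on $\psi$ that the compactness theory requires. A principal tool for constructing solutions is the heat flow of Chen-Jost-Sun-Zhu \cite{CJSZ}. The aim of this paper is to decide whether this flow obeys the Eells-Sampson theorem. We begin by describing the setting.

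Let $M$ be a compact connected spin Riemannian surface with smooth boundary $\partial M\ne\emptyset$ and outer unit normal $\nu$. Let $\Sigma=\Sigma^+\oplus\Sigma^-$ be its spinor bundle, and let $G=\pm1$ on $\Sigma^\pm$. Let $N$ be a closed Riemannian manifold with curvature tensor $R$. For a map $\phi:M\to N$, denote by $\Ds$ the Dirac operator of $\Sigma\otimes\phi^*TN$, and write its sections as $\psi=\psi_++\psi_-$. A \emph{Dirac-harmonic map} is a critical point of $\int_M|d\phi|^2+\langle\psi,\Ds\psi\rangle$, that is, a solution of
\begin{equation}\label{dh}
\tau(\phi)=\cR(\phi,\psi),\qquad \Ds\psi=0 .
\end{equation}
Here $\tau$ is the tension field. For $\xi\in\phi^*TN$ and an orthonormal frame $\{X_\alpha\}$ on $M$,
\begin{equation}\label{defR}
\langle\cR(\phi,\psi),\xi\rangle=\tfrac12\langle \cK_\xi\psi,\psi\rangle=\re\langle\cK_\xi\psi_-,\psi_+\rangle,\qquad
\cK_\xi\psi=\sum_\alpha X_\alpha\cdot R\big(\xi,d\phi(X_\alpha)\big)\psi .
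\end{equation}

Fix $\kappa\in\{1,-1\}$. The \emph{chiral boundary condition} prescribes $\frac12(1+\kappa\,\nu\cdot G)\psi$ on $\partial M$. Equivalently, given smooth $\phi_0:M\to N$ and a smooth section $f$ of $\Sigma^+\otimes\phi_0^*TN$ over $\partial M$, we require
\begin{equation}\label{bc}
\phi=\phi_0,\qquad \psi_+-\kappa\,\nu\cdot\psi_-=f\qquad\hbox{on }\partial M .
\end{equation}
We call \eqref{dh}, \eqref{bc} the \emph{Dirichlet-chiral problem}. All our results hold for both values of $\kappa$.

\begin{definition}[\cite{CJSZ}]
The \emph{Dirac-harmonic map flow} with data $(\phi_0,f)$ is the solution of
\begin{equation}\label{flow}
\partial_t\phi=\tau(\phi)-\cR(\phi,\psi),\qquad \Ds\psi=0,\qquad \phi(\cdot,0)=\phi_0,
\end{equation}
which satisfies \eqref{bc} at every time.
\end{definition}

When $f=0$, the spinor vanishes and \eqref{flow} is the harmonic map flow. If $N$ has nonpositive curvature, that flow is globally smooth by Eells-Sampson \cite{ES} and Hamilton \cite{H}. On surfaces it is enough that $N$ carries no nonconstant harmonic sphere, by Struwe \cite{St} and Chang \cite{Ch}.

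For $f\neq0$, short time existence and uniqueness were proved in \cite{CJSZ}. Jost-Liu-Zhu \cite{JLZ1} constructed a global weak solution when both the energy $E(\phi_0)=\frac12\int_M|d\phi_0|^2$ and $\|f\|_{L^2}$ are small, and they analyzed its singularities in \cite{JLZ2}. For large data they solved a Sacks-Uhlenbeck regularization of the problem \cite{JLZ3}; there the passage to the limit is carried out under a uniform $L^4$ bound on the spinors. Existence and uniqueness for the elliptic problem under smallness conditions are studied in \cite{CJW,JZ1}, and recent existence results on closed domains are in \cite{B,JZ2}. To our knowledge, it has been unknown whether \eqref{flow} can become singular when $N$ is negatively curved, and whether the $L^4$ bound can fail along the flow.

Our main theorem answers both questions. Let $D\subset\C$ be the closed unit disk, and let $\Hy^3$ be hyperbolic $3$-space.

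\begin{theorem}\label{blowup}
Suppose that there is a totally geodesic isometric immersion $\Hy^3\to N$. There are absolute constants $\eps_0,C_0>0$ with the following property. For every $\eps\in(0,\eps_0)$ there are smooth data $(\phi_0,f)$ on $D$, with $\phi_0$ constant near $\partial D$, $E(\phi_0)\le C_0$ and $|f|\equiv\sqrt2\,\eps$, whose flow has maximal existence time $T\le C_0\eps^{-2}$. Moreover,
\[
\limsup_{t\uparrow T}\|d\phi(t)\|_{L^\infty(D)}=\infty,\qquad
\limsup_{t\uparrow T}\|\psi(t)\|_{L^q(D)}=\infty\quad\hbox{for every }q>2 .
\]
\end{theorem}

After a scaling of the metric, the theorem applies to all closed real or complex hyperbolic manifolds of real, respectively complex, dimension at least three. These targets carry no harmonic spheres, and the flow of the same initial map with $f=0$ is globally smooth. Thus an arbitrarily small spinor destroys the Eells-Sampson theorem. The singularity leaves the class in which the compactness theory of \cite{WX,JLZ2} is set. The same holds for domains of every even dimension; see Remark \ref{product}.

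The proof uses that curvature operators of $N$ need not commute. For abelian holonomy we obtain the opposite conclusion, with no smallness assumption.

\begin{theorem}\label{global}
Suppose that the holonomy group of $N$ is abelian and that every harmonic map $S^2\to N$ is constant. For instance, $N$ may be a closed oriented surface of positive genus with any metric. Then, for every $M$ and all smooth data $(\phi_0,f)$, the flow exists for all time. Along a sequence $t_j\to\infty$ it converges in $C^1(M)$ to a smooth solution of the Dirichlet-chiral problem, whose map is homotopic to $\phi_0$ relative to $\partial M$.
\end{theorem}

\begin{corollary}
Let $N$ be a closed oriented hyperbolic manifold of dimension at least two. The Dirac-harmonic map flow from surfaces into $N$ is globally smooth for all smooth data if and only if $\dim N=2$.
\end{corollary}

For small spinors, the failure of the flow does not prevent existence. The direct method, together with the regularity theorem of \cite{WX}, gives the following result for all targets and all boundary maps.

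\begin{theorem}\label{dirichlet}
For every $M$ and every closed $N$, there is $\mu=\mu(M,N)>0$ such that, for all smooth data $(\phi_0,f)$ with $\|f\|_{L^2(\partial M)}\le\mu$, the Dirichlet-chiral problem has a weak solution $(\phi,\psi)\in H^1\times W^{1,3/2}$. It is smooth in the interior of $M$ and satisfies \eqref{bc} in the sense of traces.
\end{theorem}

We do not settle the Dirichlet-chiral problem for large $f$ and nonabelian holonomy. Our blow-up examples are rotationally symmetric, and we do not know whether blow-up occurs for every target with nonabelian restricted holonomy.

The proof of Theorem \ref{blowup} has four ingredients.\\
(1) We eliminate the spinor. Then \eqref{flow} is the gradient flow of $E+W$, where the bounded functional $W$ is a multiple of the squared norm of the Szeg\H{o} projection of $f$.\\
(2) For rotationally symmetric maps into $\Hy^3$, the Dirac equation reduces to an ordinary differential equation for one angle. The functional $W$ is a periodic function of the boundary value of this angle.\\
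(3) We choose an initial map along which the angle makes almost one full turn, with nearly the least possible energy. The barrier formed by $W$, however low, keeps the angle from unwinding.\\
(4) We use a Pohozaev identity at the radius where the angle equals $\frac{3\pi}2$ to bound $\|\partial_t\phi\|_{L^2}$ from below. Since $E+W$ is bounded from below, the flow cannot be global.

Symmetric reduction is the classical way to produce singularities of the harmonic map flow, as in Chang-Ding-Ye \cite{CDY}. There the obstruction comes from a harmonic sphere, and the proof uses a comparison principle. Neither is available here. Theorem \ref{global} rests on an estimate for the spinor current that is independent of the map.

The paper is arranged as follows. In \S2 we derive the gradient structure, and in \S3 we prove Theorem \ref{global}. The symmetric reduction is carried out in \S4. Theorem \ref{blowup} is proved in \S5, and Theorem \ref{dirichlet} in \S6.

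\section{The gradient structure of the flow}

In this section we recall the local theory and express \eqref{flow} in terms of the map alone. We shall use Green's formula
\begin{equation}\label{green}
\int_M\langle\Ds\alpha,\beta\rangle-\langle\alpha,\Ds\beta\rangle=\int_{\partial M}\langle\nu\cdot\alpha,\beta\rangle .
\end{equation}

\begin{proposition}[Chen-Jost-Sun-Zhu \cite{CJSZ}]\label{local}
{\rm(i)} For every $\phi\in C^1(M,N)$ with $\phi=\phi_0$ on $\partial M$, the equation $\Ds\psi=0$ has a unique solution $\psi=\psi(\phi)$ satisfying \eqref{bc}. This linear boundary value problem is elliptic, and it is uniquely solvable in $W^{1,p}$, $1<p<\infty$, for arbitrary right-hand sides.

{\rm(ii)} For smooth data, the flow has a unique solution on a maximal interval $[0,T)$, with $\phi$ and $d\phi$ continuous on $M\times[0,T)$. If $T<\infty$, then $\limsup_{t\uparrow T}\|d\phi(t)\|_{L^\infty}=\infty$.
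\end{proposition}

By (i), Schauder theory and the implicit function theorem, $\phi\mapsto\psi(\phi)$ is smooth from $C^{k,\alpha}$ to $C^{k,\alpha}$ for $k\ge1$. The usual bootstrap therefore shows that the flow is smooth for $t>0$.

Let $\Pi_\phi$ be the orthogonal projection, in $L^2(\partial M)$, onto the closure of the traces of harmonic sections of $\Sigma^+\otimes\phi^*TN$. Define
\[
W(\phi)=-\frac\kappa2\,\|\Pi_\phi f\|^2_{L^2(\partial M)},\qquad \cE(\phi)=E(\phi)+W(\phi).
\]
The oscillation of $W$ is at most $\frac12\|f\|_{L^2}^2$.

\begin{lemma}\label{gradient}
For $\psi=\psi(\phi)$ we have $\psi_+|_{\partial M}=\Pi_\phi f$ and
\begin{equation}\label{pyth}
\|\psi_+\|_{L^2(\partial M)}^2+\|\psi_-\|_{L^2(\partial M)}^2=\|f\|_{L^2(\partial M)}^2 .
\end{equation}
If $\phi_s$ is a smooth variation with fixed boundary values and $\xi=\partial_s\phi_s$, then
\begin{equation}\label{dW}
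\frac d{ds}W(\phi_s)=\int_M\langle\cR(\phi_s,\psi(\phi_s)),\xi\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Both $\psi_+$ and $\psi_-$ are harmonic. By \eqref{green}, $\nu\cdot\psi_-$ is orthogonal in $L^2(\partial M)$ to the trace of every harmonic positive spinor. Hence \eqref{bc} is the orthogonal decomposition of $f$, which gives the first two assertions.

Let $\dot\psi=\nabla_s\psi(\phi_s)$. Differentiating the boundary value problem, we get $\Ds\dot\psi=-\cK_\xi\psi$ in $M$ and $\dot\psi_+=\kappa\,\nu\cdot\dot\psi_-$ on $\partial M$. Therefore \eqref{green} gives
\[
\frac d{ds}W(\phi_s)=-\kappa\re\int_{\partial M}\langle\dot\psi_+,\psi_+\rangle
=-\re\int_{\partial M}\langle\nu\cdot\dot\psi_-,\psi_+\rangle
=\re\int_M\langle\cK_\xi\psi_-,\psi_+\rangle .
\]
By \eqref{defR}, this is \eqref{dW}.
\end{proof}

Thus \eqref{flow} is the $L^2$ gradient flow of $\cE$. In particular,
\begin{equation}\label{energy}
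\frac d{dt}\cE(\phi(t))=-\|\partial_t\phi\|_{L^2}^2,\qquad
E(\phi(t))+\int_0^t\|\partial_t\phi\|_{L^2}^2\le E(\phi_0)+\tfrac12\|f\|_{L^2}^2 .
\end{equation}
An energy inequality of this form was first obtained in \cite{JLZ1}.

\section{Global existence for abelian holonomy}

In this section we prove Theorem \ref{global}. We do not estimate $\psi$ itself, but only the product of its two halves. The holomorphic $1$-form used below is familiar from the study of Dirac-harmonic maps between closed surfaces; compare \cite{Y}. What we add is that the boundary condition confines its boundary values to a parabolic region.

\begin{lemma}\label{current}
Let $L\to M$ be a Hermitian line bundle with a smooth unitary connection. Let $\psi$ be a harmonic section of $\Sigma\otimes L$ with $\psi_+-\kappa\,\nu\cdot\psi_-=f$ on $\partial M$. For every even integer $m\ge2$,
\[
\big\|\,|\psi_+||\psi_-|\,\big\|_{L^m(M)}\le C,
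\]
where $C$ depends only on $M$, $m$ and an upper bound for $\|f\|_{L^\infty}$. In particular, it is independent of the connection.
\end{lemma}

\begin{proof}
Define a complex $1$-form by $\omega(X)=\langle X\cdot\psi_+,\psi_-\rangle$. Since $\Sigma^\pm\otimes L$ are line bundles, $|\omega(X)|=|X||\psi_+||\psi_-|$. The Dirac equation implies that $\omega$ is coclosed. Since $X_1\cdot X_2\cdot$ acts on $\Sigma^+$ as $i$ or $-i$, the form $\omega$ has pure type. Thus either $\omega$ or $\bar\omega$ is holomorphic; call that one $\varpi$.

On $\partial M$, write $\kappa\varpi(\nu)=a+ib$. The boundary condition gives
\[
|f|^2=|\psi_+|^2+|\psi_-|^2+2a\ge2\big(|\varpi(\nu)|+a\big).
\]
Consequently
\begin{equation}\label{parabola}
b^2=\big(|\varpi(\nu)|+a\big)\big(|\varpi(\nu)|-a\big)\le|f|^2\,|\varpi(\nu)| .
\end{equation}
Also, \eqref{pyth} holds for $\Sigma\otimes L$ with the same proof, so $\int_{\partial M}|\varpi(\nu)|\le\frac12\|f\|_{L^2}^2$.

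Regard $M$ as a domain in an open Riemann surface, and fix there a nowhere vanishing holomorphic $1$-form $\varpi_0$. The function $u=\varpi/\varpi_0$ is holomorphic and bounded in $L^1(\partial M)$. By the Poisson formula, it is bounded on each compact subset of the interior.

Near a boundary component, choose a conformal collar $\{r_0\le|x|\le1\}$ in which this component is $\{|x|=1\}$, and write $\varpi=h(x)\,dx/x$. On $|x|=1$, the function $h$ is a fixed positive multiple of $\varpi(\nu)$. Hence $|\im h|^2\le C|h|$ by \eqref{parabola}. So $\arg h$ is close to $0$ or $\pi$ wherever $|h|$ is large. As $m$ is even, this gives $\re h^m\ge\frac12|h|^m-C$ on $|x|=1$. By Cauchy's theorem,
\[
\frac12\int_{|x|=1}|h|^m\,d\theta\le C+\re\int_{|x|=1}h^m\,d\theta=C+\re\int_{|x|=r_0}h^m\,d\theta\le C .
\]
Thus $u$ is bounded in $L^m(\partial M)$. Since $|u|^m$ is subharmonic, $u$ is bounded in $L^m(M)$.
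\end{proof}

The next lemma is the classical rescaling argument of \cite{St,Ch}, with a subcritical drift. We will use it again in \S5.

\begin{lemma}\label{criterion}
Suppose that every harmonic map $S^2\to N$ is constant. Let $(\phi,\psi)$ be a flow on $[0,T)$, $T\le\infty$, such that
\[
|\cR(\phi,\psi)|\le b\,|d\phi|,\qquad \sup_{t<T}\|b(t)\|_{L^q(M)}<\infty
\]
for some function $b$ and some $q>2$. Then $|d\phi|$ is bounded on $M\times[0,T)$.
\end{lemma}

\begin{proof}
Otherwise there are points $(x_j,t_j)$ with $t_j\to T$ and
\[
\lambda_j=|d\phi|(x_j,t_j)=\max_{M\times[0,t_j]}|d\phi|\to\infty .
\]
Embed $N\subset\R^K$. In isothermal coordinates, put $\phi_j(y,s)=\phi(x_j+y/\lambda_j,t_j+s/\lambda_j^2)$ for $-1\le s\le0$. The gradients of the $\phi_j$ are bounded. They solve the harmonic map flow with a forcing term whose norm in $L^\infty_sL^q_y$ is at most $C\lambda_j^{2/q-1}\to0$.

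Since $q>2$, the interior and boundary estimates for the heat equation bound $d\phi_j$ locally in a H\"older norm for $-\frac12\le s\le0$. Pass to a subsequence converging locally together with its spatial gradient. The limit $v$ is defined on a plane, or on a half-plane with constant boundary values, and it is nonconstant. By \eqref{energy}, it has finite energy, and
\[
\iint|\partial_s\phi_j|^2\le C\int_{t_j-\lambda_j^{-2}}^{t_j}\|\partial_t\phi\|_{L^2}^2\,dt\to0 .
\]
Hence $v$ is independent of $s$ and harmonic.

On the plane, $v$ extends to a nonconstant harmonic sphere \cite{SU}, which is excluded. On the half-plane we argue as in Lemaire \cite{Le}. The Hopf differential of $v$ is holomorphic, integrable and real on the boundary, so it vanishes by reflection. Then $dv=0$ on the boundary, and $v$ is constant by unique continuation. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
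Since the holonomy is abelian, $TN\otimes\C$ is an orthogonal sum of parallel line bundles $L_j$. The Dirac operator, the boundary condition and $\cK_\xi$ preserve this splitting. Writing $\psi=\sum_j\psi^j$, we obtain from \eqref{defR}
\[
|\cR(\phi,\psi)|\le C|d\phi|\sum_j|\psi_+^j||\psi_-^j| .
\]
By Lemma \ref{current}, the sum is bounded in $L^6(M)$, uniformly in time. Lemma \ref{criterion} and Proposition \ref{local} then show that $T=\infty$ and that $|d\phi|$ is bounded.

The linear estimates for the heat equation now bound $\phi(t)$ in some $C^{1,\beta}(M)$ for $t\ge1$. By \eqref{energy}, there are $t_j\to\infty$ with $\|\partial_t\phi(t_j)\|_{L^2}\to0$. Along a subsequence, $\phi(t_j)$ converges in $C^{1,\beta/2}$, and hence so does $\psi(\phi(t_j))$. The limit solves \eqref{dh}, \eqref{bc} and is smooth by Schauder theory. The flow and the uniform convergence provide the homotopy.
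\end{proof}

\section{Symmetric maps into hyperbolic space}

In this section $M=D$ and the target is $\Hy^3$. Since $D$ is simply connected, flows into $\Hy^3$ are the lifts of flows into a closed hyperbolic $3$-manifold. Thus \S2 and Lemma \ref{criterion} apply to them.

Write $x=re^{i\theta}\in D$ and $\sigma=\log r\le0$. A prime denotes $\partial/\partial\sigma$. Trivialize $\Sigma^+$ by a parallel unit spinor. For a suitable orientation of the coordinate $x$, the harmonic positive spinors along $\phi$ are the holomorphic sections $u$ of $\phi^*T\Hy^3\otimes\C$:
\begin{equation}\label{holo}
(\nabla_\sigma+i\nabla_\theta)u=0 .
\end{equation}

We use cylindrical coordinates $(\rho,\varphi,z)$ about a geodesic in $\Hy^3$, allowing $\rho$ to have either sign. Put $S=\sinh\rho$ and $c=\cosh\rho$. The metric is $d\rho^2+S^2d\varphi^2+c^2dz^2$. The orthonormal frame $e_1=\partial_\rho$, $e_2=S^{-1}\partial_\varphi$, $e_3=c^{-1}\partial_z$ is smooth in $(\rho,\varphi,z)$, also at $\rho=0$, and
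\begin{equation}\label{conn}
\nabla e_1=c\,d\varphi\otimes e_2+S\,dz\otimes e_3,\qquad \nabla e_2=-c\,d\varphi\otimes e_1,\qquad \nabla e_3=-S\,dz\otimes e_1 .
\end{equation}
Let $o$ be the point $\rho=z=0$. Our boundary data are
\begin{equation}\label{data}
\phi=o,\qquad f=\eps\,e^{-i\theta}(ie_2+\kappa e_3)\qquad\hbox{on }\partial D,
\end{equation}
where the frame is evaluated at $(0,\theta,0)$.

The group $O(2)$ acts on $D$ through $\theta$ and on $\Hy^3$ through $\varphi$. Call $\phi$ \emph{symmetric} if $\phi^g:=g\circ\phi\circ g^{-1}$ equals $\phi$ for all $g\in O(2)$. Such a map has the form
\[
\phi(e^{\sigma+i\theta})=(\rho(\sigma),\theta,z(\sigma)),\qquad \rho(0)=z(0)=0 .
\]

\begin{lemma}\label{sym}
If $\phi_0$ is symmetric and the boundary data are \eqref{data}, then $\phi(t)$ is symmetric for all $t<T$.
\end{lemma}

\begin{proof}
Let $\phi$ be any map with boundary value $o$. For a rotation $g$, the operation $u\mapsto g_*u\circ g^{-1}$ takes holomorphic sections along $\phi$ to holomorphic sections along $\phi^g$. It multiplies $f$ by a constant of modulus one. For the reflection $\theta\mapsto-\theta$, $\varphi\mapsto-\varphi$, the complex conjugate of this operation preserves holomorphicity and fixes $f$. Both operations preserve the $L^2(\partial D)$ norm. Hence $W(\phi^g)=W(\phi)$, and $\cE$ is invariant. By Lemma \ref{gradient}, $\phi(t)^g$ is again a solution, and the claim follows from uniqueness.
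\end{proof}

\begin{definition}
A \emph{profile} is a pair $(\rho,v)$ of functions on $(-\infty,0]$, with $\rho$ Lipschitz and $v$ measurable, such that $\rho(0)=0$ and $|\rho|+|\rho'|+|v|\le Ce^\sigma$ for some $C$. Its \emph{energy} is
\[
I=\frac12\int_{-\infty}^0\big(\rho'^2+c^2v^2+S^2\big)\,d\sigma .
\]
Its \emph{angle} is the real valued solution of
\begin{equation}\label{angle}
\vt'=Sv-c\sin\vt,\qquad \vt(-\infty)=0 .
\end{equation}
We write $\Theta=\vt(0)$.
\end{definition}

A symmetric $C^1$ map has the profile $(\rho,z')$, and $E=2\pi I$. Let us check that the angle is well defined. As long as $|\vt|\le\pi$, we have $|\vt|'\le|Sv|\le Ce^{2\sigma}$. So the solutions with $\vt(-j)=0$ subconverge, as $j\to\infty$, to a solution of \eqref{angle} with $\vt=O(e^{2\sigma})$. The difference $d$ of two solutions satisfies $d'=-pd$ with $p\ge\frac12$ near $-\infty$, and it tends to zero there, so $d=0$. The same compactness argument shows that $I$ and $\Theta$ are continuous under almost everywhere convergence of $(\rho,\rho',v)$ with a uniform constant $C$. In particular, they are continuous along a symmetric flow.

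\begin{lemma}\label{Wformula}
For a smooth symmetric map with boundary data \eqref{data}, we have $W=2\pi w(\Theta)$, where
\begin{equation}\label{w}
w(\Theta)=-\frac{\kappa\eps^2}4(1+\kappa\sin\Theta)^2 .
\end{equation}
Moreover,
\begin{equation}\label{size}
|\psi_+|=\frac\eps{\sqrt2}(1+\kappa\sin\Theta)A,\qquad A(\sigma)=\exp\Big(-\int_\sigma^0(c\cos\vt-1)\Big).
\end{equation}
\end{lemma}

\begin{proof}
The projection $\Pi_\phi$ commutes with rotations. Hence $\psi_+$ transforms under rotations in the same way as $f$, and has the form $e^{-i\theta}(a_1e_1+ia_2e_2+a_3e_3)$ with $a_j=a_j(\sigma)$. By \eqref{conn}, for sections of this form \eqref{holo} reads
\begin{equation}\label{ode}
a_1'=-a_1-ca_2+Sz'a_3,\qquad a_2'=-a_2-ca_1,\qquad a_3'=-a_3-Sz'a_1 .
\end{equation}
As $\sigma\to-\infty$, the coefficient matrix converges exponentially to a symmetric matrix with eigenvalues $0,-1,-2$. The solutions that are bounded at $-\infty$ therefore form a complex line. Since $\vt'=Sz'-c\sin\vt$ and $A'=(c\cos\vt-1)A$, substitution shows that
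\[
(a_1,a_2,a_3)=A\,(\cos\vt,\,-1,\,-\sin\vt)
\]
solves \eqref{ode}. This solution is bounded, because $c\cos\vt-1=O(e^{2\sigma})$. The corresponding section $u$ is thus holomorphic across the origin, and $\psi_+$ is a multiple of $u$.

On $\partial D$ we have $|u|^2=2$ and $\langle f,u\rangle=-\eps(1+\kappa\sin\Theta)$. As $\psi_+|_{\partial D}=\Pi_\phi f$, it follows that $\psi_+=-\frac\eps2(1+\kappa\sin\Theta)u$. Both formulas follow.
\end{proof}

To differentiate $w(\Theta)$, introduce the solution of the adjoint equation of \eqref{angle},
\begin{equation}\label{P}
P'=c\cos\vt\;P,\qquad P(0)=-\frac{dw}{d\Theta}=\frac{\eps^2}2(1+\kappa\sin\Theta)\cos\Theta .
\end{equation}
Then $P=P(0)\,rA$. In particular $P=O(e^\sigma)$, and \eqref{size} gives
\begin{equation}\label{Ppsi}
|P|\le\eps\,r\,|\psi_+| .
\end{equation}

\begin{lemma}\label{reduced}
A symmetric flow with boundary data \eqref{data} satisfies, for $t>0$,
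\begin{align}
e^{2\sigma}\rho_t&=\rho''-cS(1+z'^2)+Pcz'-PS\sin\vt,\label{rhoeq}\\
e^{2\sigma}c^2z_t&=(c^2z'-PS)' .\label{zeq}
\end{align}
The function $H=\frac12(\rho'^2+c^2z'^2-S^2)-Pc\sin\vt$ satisfies the Pohozaev identity
\begin{equation}\label{poh}
H'=e^{2\sigma}(\rho'\rho_t+c^2z'z_t),\qquad H(-\infty)=0 .
\end{equation}
Furthermore,
\begin{equation}\label{drift}
|\cR(\phi,\psi)|\le C\eps\,|\psi_+|\,|d\phi| .
\end{equation}
\end{lemma}

\begin{proof}
Let $(\delta\rho,\delta z)$ be a variation with compact support in $(-\infty,0)$. By \eqref{angle} and \eqref{P},
\[
(P\,\delta\vt)'=P\big(cz'\delta\rho+S\,\delta z'-S\sin\vt\,\delta\rho\big),
\]
and $\delta\vt=0$ to the left of the support. Hence
\begin{equation}\label{dw}
\delta w=-P(0)\,\delta\Theta=\int_{-\infty}^0\Big[(PS\sin\vt-Pcz')\,\delta\rho+(PS)'\,\delta z\Big]d\sigma .
\end{equation}
By \S2, the flow satisfies $\int e^{2\sigma}(\rho_t\,\delta\rho+c^2z_t\,\delta z)\,d\sigma=-\delta I-\delta w$. This gives \eqref{rhoeq} and \eqref{zeq}.

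Next, \eqref{angle} and \eqref{P} imply $(P\sin\vt)'=PSz'\cos\vt$. Therefore
\[
H'=\rho'\rho''+c^2z'z''+cS\rho'(z'^2-1)-PS\rho'\sin\vt-PcSz'\cos\vt .
\]
This is $\rho'$ times the right-hand side of \eqref{rhoeq}, plus $z'$ times the right-hand side of \eqref{zeq}. All terms of $H$ tend to zero at $-\infty$, and \eqref{poh} follows.

Finally, $\cR$ is the $L^2$ gradient of $W$, and it has no $e_2$ component by the reflection symmetry. Since $(PS)'=Pc(S\cos\vt+\rho')$, formula \eqref{dw} gives
\[
|\cR|\le Cr^{-2}|P|\big(|\rho'|+c|z'|+|S|\big)\le Cr^{-1}|P||d\phi| .
\]
Together with \eqref{Ppsi}, this proves \eqref{drift}.
\end{proof}

\section{Finite time blow-up}

In this section we first trap the angle near $2\pi$, and then show that a trapped flow cannot slow down. Set
\[
I_*=\inf\{I(\rho,v):\ (\rho,v)\hbox{ is a profile with }\Theta>\pi\},\qquad \Lambda=I_*+1 .
\]
These constants are independent of $\eps$. They are also finite. Indeed, take a bump function $\rho\ge0$ and $v=\lambda\rho$. For large $\lambda$, \eqref{angle} gives $\vt>\pi$ at the right end of the support. Beyond that point $\vt'=-\sin\vt$, so the angle cannot return to $\pi$.

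Below, $C$ denotes constants that depend only on $\Lambda$.

\begin{lemma}\label{ceiling}
If a profile has $I<I_*+\pi^2/(64\Lambda)$, then $\vt<9\pi/4$ on $(-\infty,0]$.
\end{lemma}

\begin{proof}
Note that $I\le\Lambda$. Suppose that $\vt$ first reaches $9\pi/4$ at $\sigma_2$, and let $\sigma_1<\sigma_2$ be the last earlier point where $\vt=2\pi$. On $(\sigma_1,\sigma_2)$ we have $\sin\vt\ge0$. Hence
\[
\frac\pi4\le\int_{\sigma_1}^{\sigma_2}Sv\le(2\Lambda)^{1/2}\Big(\int_{\sigma_1}^0v^2\Big)^{1/2}.
\]
Replace $v$ by zero on $(\sigma_1,0]$. This lowers $I$ by at least $\pi^2/(64\Lambda)$. The new angle equals $2\pi$ on $[\sigma_1,0]$, which contradicts the definition of $I_*$.
\end{proof}

\begin{lemma}\label{trap}
Assume $2\eps^2<\pi^2/(64\Lambda)$. There is a smooth symmetric map $\phi_0$, equal to $o$ near $\partial D$, whose flow with boundary data \eqref{data} satisfies, for all $t\in[0,T)$,
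\begin{equation}\label{trapped}
I_*\le I\le I_*+2\eps^2,\qquad \Theta>\frac{7\pi}4,\qquad \vt<\frac{9\pi}4\ \hbox{ on }(-\infty,0].
\end{equation}
\end{lemma}

\begin{proof}
Choose a profile with $\Theta>\pi$ and $I<I_*+\eps^2/10$. We may assume $\Theta<2\pi$. Otherwise, replace $v$ by zero after a point where $\vt=3\pi/2$. This does not increase $I$, and afterwards the angle stays in $(\pi,2\pi)$. By continuity of $I$ and $\Theta$, we may also assume that the profile is smooth and compactly supported in $(-\infty,0)$.

Now translate the profile far to the left. Its energy is unchanged. To the right of its support, $\vt'=-\sin\vt$ and $\vt\in(\pi,2\pi)$, so $\Theta\to2\pi$. We thus obtain a profile with
\begin{equation}\label{initial}
\Theta>\frac{7\pi}4,\qquad I+w(\Theta)<I_*+w(2\pi)+\frac{\eps^2}5 .
\end{equation}
Let $\phi_0$ be the symmetric map with this $\rho$ and with $z(\sigma)=-\int_\sigma^0v$. It is constant near the origin and equals $o$ near $\partial D$.

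By \eqref{energy} and Lemmas \ref{sym} and \ref{Wformula}, the second inequality in \eqref{initial} persists along the flow. By \eqref{w},
\[
w\Big(\frac{7\pi}4\Big)-w(2\pi)=\frac{\eps^2}4\Big(\sqrt2-\frac\kappa2\Big)>\frac{\eps^2}5 .
\]
If $\Theta$ reached $7\pi/4$, then $I\ge I_*$ would contradict that inequality. Hence $\Theta>7\pi/4$, and so $I\ge I_*$, for all $t<T$. The oscillation of $w$ is $\eps^2$, so $I\le I_*+2\eps^2$. The last assertion now follows from Lemma \ref{ceiling}.
\end{proof}

The following estimate is the heart of the proof. Put
\[
\eta(t)^2=\int_{-\infty}^0e^{2\sigma}(\rho_t^2+c^2z_t^2)\,d\sigma=\frac1{2\pi}\|\partial_t\phi\|_{L^2(D)}^2 .
\]

\begin{proposition}\label{speed}
There are $\eps_0,c_0>0$, depending only on $\Lambda$, such that for $\eps<\eps_0$ the flow of Lemma \ref{trap} satisfies $\eta(t)\ge c_0\eps^2$ for all $t\in(0,T)$.
\end{proposition}

\begin{proof}
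Fix $t$. We may assume $\eta\le1$ and $\eps^2<\frac14$. Since $I\le\Lambda$, we have
\begin{equation}\label{cbound}
c(\sigma)-1=\int_{-\infty}^\sigma S\rho'\le\Lambda,\qquad \int_{-\infty}^0(c-1)\le\frac12\int_{-\infty}^0S^2\le\Lambda .
\end{equation}
In particular, $|\rho|\le C$ and $|S|\le C|\rho|$. We divide the proof into three steps.

\smallskip
\noindent{\it Step} 1. {\it Choice of a radius.} By \eqref{trapped}, $|\Theta-2\pi|<\pi/4$. Hence \eqref{P} gives
\[
\frac{\eps^2}{10}\le P(0)\le\eps^2,
\]
and $P>0$ everywhere. By \eqref{P} and \eqref{cbound},
\begin{equation}\label{loglip}
|\log P(\sigma)-\log P(\tilde\sigma)|\le|\sigma-\tilde\sigma|+\Lambda\qquad\hbox{for all }\sigma,\tilde\sigma\le0 .
\end{equation}
Let $\sigma_1<0$ be the last point where $\vt=3\pi/2$. Set $r_1=e^{\sigma_1}$ and $P_1=P(\sigma_1)$. On $(\sigma_1,0]$ we have $3\pi/2<\vt<9\pi/4$, so $P$ is increasing there. Together with \eqref{loglip}, this yields
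\begin{equation}\label{P1}
\frac{\eps^2}{10}e^{-\Lambda}\,r_1\le P_1\le\eps^2 .
\end{equation}

\smallskip
\noindent{\it Step} 2. {\it At this radius the map is close to the axis:}
\begin{equation}\label{small}
|\rho(\sigma_1)|\le CP_1^{3/4}+C\eta\,r_1^{3/4}.
\end{equation}
Integrate \eqref{zeq} from $-\infty$. The Cauchy-Schwarz inequality and \eqref{cbound} give
\[
z'=\frac{PS}{c^2}+\zeta,\qquad |\zeta|\le C\eta\,e^\sigma .
\]
Insert this into the term $Pcz'$ of \eqref{rhoeq}. We get $\rho''=V\rho+g$, where
\[
V=\frac S\rho\Big[c(1+z'^2)-\frac{P^2}c+P\sin\vt\Big],\qquad g=e^{2\sigma}\rho_t-Pc\,\zeta .
\]
Let $(\sigma_0,0]$ be the maximal interval on which $P<\frac14$. By Step 1, $-\infty\le\sigma_0<\sigma_1$. On this interval,
\[
V\ge1-\tfrac1{16}-\tfrac14>\big(\tfrac34\big)^2,\qquad |g|\le e^\sigma\big(e^\sigma|\rho_t|+C\eta\big).
\]
So $-|\rho|''+(\frac34)^2|\rho|\le|g|$ there, in the sense of distributions. Since $\rho(0)=0$ and $\rho(-\infty)=0$, the maximum principle gives
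\begin{equation}\label{mp}
|\rho(\sigma_1)|\le Ce^{-\frac34(\sigma_1-\sigma_0)}+\frac23\int_{\sigma_0}^0e^{-\frac34|\sigma_1-\sigma|}\,|g(\sigma)|\,d\sigma ,
\end{equation}
where the first term is absent if $\sigma_0=-\infty$. If $\sigma_0$ is finite, then $P(\sigma_0)=\frac14$, and \eqref{loglip} gives $e^{-(\sigma_1-\sigma_0)}\le4e^\Lambda P_1$. The integral in \eqref{mp} is at most
\[
r_1^{3/4}\int_{-\infty}^0e^{\sigma/4}\big(e^\sigma|\rho_t|+C\eta\big)\,d\sigma\le C\eta\,r_1^{3/4}.
\]
This proves \eqref{small}.

\smallskip
\noindent{\it Step} 3. {\it The Pohozaev identity.} By \eqref{poh} and the Cauchy-Schwarz inequality,
\[
H(\sigma_1)\le r_1\,\eta\,(2\Lambda)^{1/2}.
\]
On the other hand, $\sin\vt(\sigma_1)=-1$, so the definition of $H$ gives $H(\sigma_1)\ge P_1-\frac12S(\sigma_1)^2$. Using \eqref{small}, then $P_1^{1/2}\le\eps$ and $\eta,r_1\le1$, we obtain
\[
P_1\le C\eta\,r_1+CP_1^{3/2}+C\eta^2r_1^{3/2}\le C\eta\,r_1+C\eps P_1 .
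\]
For small $\eps_0$ the last term can be absorbed, and $P_1\le C\eta\,r_1$. Comparing this with the lower bound in \eqref{P1}, we conclude that $\eta\ge c_0\eps^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blowup}]
Consider first the flow into $\Hy^3$ given by Lemma \ref{trap}. We have $E(\phi_0)\le2\pi\Lambda$ and $|f|=\sqrt2\,\eps$. By \eqref{energy} and Proposition \ref{speed},
\[
\frac d{dt}\big(I+w(\Theta)\big)=-\eta^2\le-c_0^2\eps^4 .
\]
By \eqref{trapped}, the quantity $I+w(\Theta)$ stays in an interval of length $3\eps^2$. Hence $T\le3c_0^{-2}\eps^{-2}$. By Proposition \ref{local}, $|d\phi|$ is unbounded as $t\uparrow T$.

Suppose that $\|\psi(t)\|_{L^q}$ were bounded for some $q>2$. By \eqref{drift}, Lemma \ref{criterion} would apply with $b=C\eps|\psi_+|$, since a hyperbolic manifold carries no nonconstant harmonic sphere. Then $|d\phi|$ would be bounded, a contradiction.

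Now let $\iota:\Hy^3\to N$ be a totally geodesic isometric immersion. The operators $\tau$, $\cR$ and $\Ds$ commute with $\iota_*$; this is the pointwise computation in \cite[Proposition 2.1]{WX}. Hence $(\iota\circ\phi,\iota_*\psi)$ is the flow in $N$ with data $(\iota\circ\phi_0,\iota_*f)$. It has the same pointwise norms $|d\phi|$ and $|\psi|$, so it has all the stated properties.
\end{proof}

\begin{remark}\label{product}
The flow with chiral boundary condition is defined, and is unique, on domains of any even dimension $n$ \cite{CJSZ}. Let $M=D\times T^{n-2}$, where the flat torus has the trivial spin structure, and let $\chi$ be a parallel positive unit spinor on $T^{n-2}$. Clifford multiplication by vectors tangent to $D$, and the chirality operator, act on $\psi\otimes\chi$ through the first factor. So $(\phi,\psi\otimes\chi)$ solves the flow on $M$. Thus finite time blow-up into the targets of Theorem \ref{blowup} occurs in every even dimension.
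\end{remark}

\section{The Dirichlet-chiral problem for general targets}

In this section we prove Theorem \ref{dirichlet} by minimizing $\cE$. We first have to define $\psi(\phi)$ for maps of finite energy.

Embed $N\subset\R^K$, and let $\pi(y)$ be the orthogonal projection onto $T_yN$. For $\phi\in H^1(M,N)$, put $\Omega_\phi=[\pi(\phi),d(\pi(\phi))]$. This is an ${\rm so}(K)$-valued $1$-form with $|\Omega_\phi|\le C(N)|d\phi|$. The connection $d+\Omega_\phi$ is the direct sum of the connections on the pull-backs of the tangent and normal bundles. Let $\ds$ be the untwisted Dirac operator, and define
\[
\cV=W^{1,3/2}(M,\Sigma\otimes\R^K),\qquad
T_\Omega\psi=\big(\ds\psi+\Omega\cdot\psi,\ (\psi_+-\kappa\,\nu\cdot\psi_-)|_{\partial M}\big).
\]
Recall that $\cV\subset L^6(M)$ and that the trace map $\cV\to L^2(\partial M)$ is compact.

\begin{lemma}\label{iso}
For every ${\rm so}(K)$-valued $1$-form $\Omega\in L^2(M)$, the operator $T_\Omega$ is an isomorphism from $\cV$ onto $L^{3/2}(M)\times W^{1/3,3/2}(\partial M)$.
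\end{lemma}

\begin{proof}
For $\Omega=0$ this is Proposition \ref{local}(i). The map $\psi\mapsto\Omega\cdot\psi$ is compact from $\cV$ to $L^{3/2}$, as one sees by approximating $\Omega$ in $L^2$ by bounded forms. It therefore suffices to prove injectivity.

Let $T_\Omega\psi=0$. Green's formula is valid in $\cV$, so \eqref{pyth} shows that $\psi=0$ on $\partial M$. Extend $\psi$ by zero to a larger surface. In a local conformal coordinate $x$, each half of $\psi$, conjugated if necessary, is a vector function $u\in W^{1,3/2}$ with $|\bar\partial u|\le U|u|$ and $U\in L^2$.

We conclude by the standard Carleman argument. Suppose that $u$ vanishes near $x=0$. Let $\chi$ be a cut-off function supported in $B_{2r}$ and equal to one on $B_r$. The Cauchy transform maps $L^{3/2}$ to $L^6$. Applying this to $x^{-k}\chi u$, we get
\[
\|x^{-k}\chi u\|_{L^6}\le C\|U\|_{L^2(B_{2r})}\|x^{-k}\chi u\|_{L^6}+r^{-k}C\|u\,\bar\partial\chi\|_{L^{3/2}} .
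\]
For small $r$, which can be chosen independently of the center, the first term on the right is absorbed. Letting $k\to\infty$, we find $u=0$ on $B_r$. By connectedness, $\psi=0$.
\end{proof}

For $\phi\in H^1(M,N)$ with trace $\phi_0$, define
\[
\psi(\phi)=T_{\Omega_\phi}^{-1}(0,f),\qquad W(\phi)=-\frac\kappa2\int_{\partial M}|\psi_+(\phi)|^2 .
\]
Since $\pi(\phi)\psi(\phi)\in\cV$ solves the same problem, $\psi(\phi)$ is a section of $\Sigma\otimes\phi^*TN$. These definitions agree with those of \S2, and both are continuous under strong $H^1$ convergence. By \eqref{pyth}, the oscillation of $W$ is still at most $\frac12\|f\|^2_{L^2}$.

\begin{proof}[Proof of Theorem \ref{dirichlet}]
Let $\phi_j$ be a minimizing sequence for $\cE$ among the $H^1$ maps with trace $\phi_0$. Since $W$ is bounded, we may assume that $\phi_j\to\phi$ weakly in $H^1$ and almost everywhere. As $\cE(\phi_j)\le\cE(\phi)+o(1)$, we have
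\[
\limsup_j\|d\phi_j-d\phi\|_{L^2}^2=2\limsup_j\big(E(\phi_j)-E(\phi)\big)\le\|f\|_{L^2}^2\le\mu^2 .
\]
Write $\Omega_j=\Omega_{\phi_j}$, $\Omega=\Omega_\phi$ and $\psi_j=\psi(\phi_j)$. The form $\Omega_\phi$ is linear in $d\phi$, with coefficients that are smooth functions of $\phi$. Hence $\Omega_j\rightharpoonup\Omega$ in $L^2$, and $\limsup_j\|\Omega_j-\Omega\|_{L^2}\le C(N)\mu$.

The estimate for $T_0^{-1}$ and the embedding $\cV\subset L^6$ give
\[
\|\psi_j\|_\cV\le C(M)\Big(\|\Omega\cdot\psi_j\|_{L^{3/2}}+\|\Omega_j-\Omega\|_{L^2}\|\psi_j\|_\cV+\|f\|_{W^{1/3,3/2}}\Big).
\]
Fix $\mu=\mu(M,N)$ so small that the middle term can be absorbed for large $j$. We claim that $\psi_j$ is bounded in $\cV$. If not, a subsequence of $\psi_j/\|\psi_j\|_\cV$ converges weakly in $\cV$ and strongly in $L^2$. By the last inequality and the compactness of $\psi\mapsto\Omega\cdot\psi$, the limit is nonzero. It lies in the kernel of $T_\Omega$, which contradicts Lemma \ref{iso}.

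Passing to the limit in the equation for $\psi_j$, we now obtain $\psi_j\rightharpoonup\psi(\phi)$ in $\cV$. By compactness of the trace, $W(\phi_j)\to W(\phi)$. Therefore $\phi$ minimizes $\cE$.

Let $\xi$ be a smooth $\R^K$-valued function with compact support in the interior, and let $\phi_s$ be the nearest point projection of $\phi+s\xi$ onto $N$. For smooth $\phi$ and small $s$, Lemma \ref{gradient} gives
\[
W(\phi_s)-W(\phi)=\int_0^s\int_M\big\langle\cR(\phi_\lambda,\psi(\phi_\lambda)),\partial_\lambda\phi_\lambda\big\rangle\,d\lambda .
\]
Both sides are continuous under strong $H^1$ convergence of $\phi$. In dimension two, smooth maps with the given boundary values are strongly dense \cite{ScU}. Hence the formula also holds for our minimizer. Differentiating $\cE(\phi_s)$ at $s=0$, we see that $\tau(\phi)=\cR(\phi,\psi(\phi))$ weakly.

Since $\cV\subset W^{1,4/3}\cap L^4$, the pair $(\phi,\psi(\phi))$ is a weakly Dirac-harmonic map in the sense of Wang-Xu. By their theorem \cite[Theorem 1.5]{WX}, every such map from a surface into a closed manifold is smooth in the interior. This completes the proof.
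\end{proof}

\end{document}
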